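# Curvature obstructs the optimal matching between manifold-valued curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the square root velocity framework, two curves in a Riemannian manifold are compared through the reparameterizations that minimize an elastic distance. In Euclidean space such an optimal matching exists for all $C^1$ curves. We prove that this property characterizes flat manifolds. Near any point of nonzero curvature there is an open set of pairs of curves, including pairs of short circular arcs, that have no optimal matching and whose shapes are joined by no minimizing geodesic. We then remove the term of the metric that penalizes the motion of the origin of the curve, and compute the resulting distance on every simply connected symmetric space. It depends only on the velocities modulo holonomy. On spheres and hyperbolic spaces, the distance between two shapes of lengths $L_0,L_1$ becomes $|\sqrt{L_0}-\sqrt{L_1}|$, and shapes of equal length are at distance zero for homogeneous Sobolev metrics of every order.

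## 1 Introduction

### 1.1 Context

Trajectories on the Earth, paths of covariance matrices and nonstationary signals are all curves in a Riemannian manifold $M$. To compare them independently of their speed, one equips the space of curves with a reparameterization invariant metric and minimizes the geodesic distance over reparameterizations. A minimizer is called an *optimal matching*. It says which points of the two curves correspond, and it is the input for computing geodesics and means of shapes.

We study the elastic metrics
$$G^\lambda_c(w,w)=\lambda|w(0)|^2+\int\Big(|(\nabla_\ell w)^N|^2+\tfrac14|(\nabla_\ell w)^T|^2\Big)\,d\ell ,\qquad\lambda\ge0,\tag{1}$$
where $\ell$ is arc length and $N,T$ denote normal and tangential parts. In Euclidean space the first term only accounts for translations, and the matching problem does not depend on $\lambda$. Two questions are basic for any use of (1) in a curved space: does an optimal matching exist, and does the elastic term distinguish shapes?

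### 1.2 Previous work

In Euclidean space, the square root velocity (SRV) transform of [14] makes (1) flat. Optimal matchings exist when one curve is piecewise linear [8] and when both are $C^1$ [5], while [5] also gives a Lipschitz counterexample. These results were extended to other elastic parameters in [2], and to homogeneous spaces in [15], for a different metric built from left translations. For Sobolev metrics of order at least two on manifold-valued curves, minimizing geodesics are constructed in [4].

The metric $G^1$ was introduced by Le Brigant [9], who derived its geodesic equations. In [10] she gave an algorithm that searches for the optimal matching, together with a discretization in constant curvature. The existence of the matching is not addressed there. The version without the origin term, $G^0$, belongs to the elastic family as defined in the survey [3].

Concerning the second question, the $L^2$-metric has vanishing geodesic distance [11]. In Euclidean space one derivative removes this degeneracy. On manifolds it is removed by one derivative together with a term of order zero [3].

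### 1.3 Contributions of this paper

We answer both questions in the negative.

- For every $\lambda>0$, optimal matchings exist between all smooth curves if and only if $M$ is flat. The same holds for minimizing geodesics between their shapes (Theorem 1). The counterexamples are arbitrarily small and stable under perturbation.
- For $\lambda=0$, and in the limit $\lambda\to0$, we give an exact formula for the distance on symmetric spaces (Theorem 2). In constant nonzero curvature, the setting of [10], the distance retains nothing of a shape but its length.

Both results come from the fact that translating a curve by parallel transport in two different directions gives motions that do not commute. The first proof uses the needle variations and singular arcs of optimal control [13], and Young measures [17]. The second uses the spectral parameter of wave maps into symmetric spaces [12, 16], the half loop algebra known from chiral models [6], and an argument of Chow–Rashevskii type.

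### 1.4 Outline

Section 2 sets up the model and states the theorems. Section 3 studies geodesics between short curves and gives a necessary condition for a matching to be optimal. Sections 4 and 5 prove the theorems. Two lemmas are proved in the appendices.

## 2 The model

### 2.1 Notations

The manifold $M$ is connected and complete, of dimension $n\ge2$. Curves are parameterized by $t\in[0,1]$ and paths of curves by $s\in[0,1]$. A dot denotes $\partial_t$. The curvature satisfies $\nabla_t\nabla_s-\nabla_s\nabla_t=\mathcal R(c_t,c_s)$, and $\mathcal R(X\wedge Y)=\mathcal R(X,Y)$.

We put $N(q)=|q|q$. Its differential $DN(q)$ is symmetric and globally Lipschitz in $q$, and
$$DN(q)q=2N(q),\qquad q\wedge DN(q)\eta=N(q)\wedge\eta .$$
We write $H$ for the Sobolev space $H^1$ in the variable $s$, and $H_0$ for its elements vanishing at $s=0,1$. The spaces $L^pH$ and $C^0H$ consist of $H$-valued functions of $t$.

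### 2.2 The space of parameterized curves

As in [5, 8], we allow all absolutely continuous curves. The SRV of $c$ is the field $q\in L^2$ with $c'=N(q)$. After embedding $M$ isometrically in a Euclidean space, a *path* is a map $c:[0,1]^2\to M$ with
$$c(s,t)=c(s,0)+\int_0^tN(q(s,\tau))\,d\tau,\qquad c(\cdot,0)\in H,\quad q\in L^2H .$$
Its energy is
$$E_\lambda(c)=\lambda\int_0^1|c_s(s,0)|^2ds+\iint|\nabla_sq|^2\,ds\,dt .$$
For paths of immersions this is the energy of (1), see [9]. We define $d_\lambda(c_0,c_1)^2$ as the infimum of $E_\lambda$ over paths from $c_0$ to $c_1$.

### 2.3 The space of unparameterized curves

Let $\bar\Gamma$ be the set of absolutely continuous nondecreasing surjections of $[0,1]$, with the $W^{1,1}$ topology. The group $\mathrm{Diff}^+$ of smooth increasing diffeomorphisms is dense in it. A *matching* is a pair $(\varphi_0,\varphi_1)\in\bar\Gamma^2$, and the shape distance is
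$$\bar d_\lambda(c_0,c_1)=\inf_{\varphi_0,\varphi_1\in\bar\Gamma}d_\lambda(c_0\circ\varphi_0,c_1\circ\varphi_1).$$
A matching is *optimal* if it attains this infimum. Thus a point may be matched with a whole arc, which is already necessary in the plane.

A *midpoint* is a curve $m$ with $\bar d_\lambda(c_0,m)=\bar d_\lambda(m,c_1)=\frac12\bar d_\lambda(c_0,c_1)$. Every minimizing geodesic for $\bar d_\lambda$ passes through a midpoint.

We use two results of Bruveris [5] for curves in $\mathbb R^n$. Any two $C^1$ curves have an optimal matching, and the action $(q,\varphi)\mapsto\sqrt{\dot\varphi}\,q\circ\varphi$ is continuous from $L^2\times\bar\Gamma$ to $L^2$.

### 2.4 Main results

**Theorem 1 (Existence of optimal matchings).** *Let $\lambda>0$. The following are equivalent.*

1. *$M$ is flat.*
2. *Any two smooth immersions have an optimal matching.*
3. *The shapes of any two smooth immersions are joined by a minimizing geodesic.*

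*More precisely, if the curvature does not vanish at $o\in M$, then in every neighbourhood of $o$ there is a nonempty $C^2$-open set of pairs of immersions with neither an optimal matching nor a midpoint. This set contains pairs of circular arcs.*

Now let $M=\mathsf G/\mathsf K$ be a simply connected, non-flat symmetric space. Here $\mathsf G$ is the transvection group, with Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$, and $\mathsf K$ is connected. We use the standard structure theory in [7].

Let $\mathfrak a\subset\mathfrak p$ be maximal abelian. Every orbit of the holonomy group $\operatorname{Ad}\mathsf K$ meets a fixed closed Weyl chamber of $\mathfrak a$ exactly once. This defines the *radial part* $\varpi:TM\to\mathfrak a$. It is invariant under parallel transport, positively homogeneous, and $1$-Lipschitz on each tangent space. A vector is *regular* if its radial part lies in the open chamber.

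In rank one, $\varpi(X)=|X|$ and every nonzero vector is regular. For positive definite matrices with the affine invariant metric, $\varpi(c')$ is the ordered spectrum of $c^{-1}c'$.

**Theorem 2 (The distance without the origin term).** *Let $c_0,c_1$ be smooth immersions in such a space, with SRVs $q_0,q_1$.*

1. *Whether or not paths are required to consist of smooth immersions,*
$$\lim_{\lambda\to0}d_\lambda(c_0,c_1)=d_0(c_0,c_1)=\|\varpi(q_0)-\varpi(q_1)\|_{L^2}.$$
2. *If the velocities are regular and $\varpi(c_0')=\varpi(c_1')$, then $c_0$ and $c_1$ are at geodesic distance zero for every metric*
$$\sum_{j=1}^m\int\Big(\alpha_j|(\nabla_\ell^jw)^N|^2+\beta_j|(\nabla_\ell^jw)^T|^2\Big)d\ell,\qquad\alpha_j,\beta_j\ge0 .\tag{2}$$

**Corollary.** *Suppose that the universal cover of $M$ is a rank one symmetric space, for instance that $M$ has constant nonzero curvature. Then smooth immersions of lengths $L_0,L_1$ satisfy*
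$$\lim_{\lambda\to0}\bar d_\lambda(c_0,c_1)=\bar d_0(c_0,c_1)=\big|\sqrt{L_0}-\sqrt{L_1}\big| .$$
*If $L_0=L_1$, their shapes are at distance zero for all the metrics (2).*

*Proof.* The lower bound follows from $|\partial_s|q||\le|\nabla_sq|$ and $\|q_i\|_{L^2}^2=L_i$. For the upper bounds, parameterize both curves at constant speed, lift them to the universal cover and apply Theorem 2. ∎

## 3 Geodesics between short curves

Multiplying all lengths in $M$ by $\lambda$ turns $G^1$ into $\lambda G^\lambda$. In Sections 3 and 4 we therefore take $\lambda=1$ and drop it from the notation.

### 3.1 Two arcs

Choose a plane in $T_oM$ with nonzero sectional curvature and an orthonormal basis $e_1,e_2$ of it. Put $A=\mathcal R(e_1,e_2)$. Rotating the basis does not change $A$, so we may assume
$$Ae_1\ne0,\qquad\langle Ae_1,Ae_2\rangle=0 .\tag{3}$$
Complete $e_1,e_2$ to an orthonormal frame $e$, parallel along short geodesics issued from $o$. We view $e(x)$ as an isometry $\mathbb R^n\to T_xM$. Put
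$$\bar\gamma(s)=\exp_o(s\delta e_1),\qquad\theta(x)=\tfrac{3\pi}8-\tfrac\pi4x,$$
$$\bar v_0=\cos\theta\,e_1-\sin\theta\,e_2,\qquad\bar v_1=\cos\theta\,e_1+\sin\theta\,e_2 .$$
We consider $C^2$ curves $c_0,c_1$ whose SRVs are $Q_i=\sqrt\epsilon\,e(c_i)v_i$, where
$$0<\epsilon<\epsilon_0,\qquad\operatorname{dist}(c_i(0),\bar\gamma(i))<\epsilon_0,\qquad\|v_i-\bar v_i\|_{C^1}<\epsilon_0 .\tag{4}$$
This is a $C^2$-open set of pairs. For $\epsilon\ll\epsilon_0$ it contains two arcs of length $\epsilon$ and constant geodesic curvature $\pi/(4\epsilon)$.

We fix $\delta$ small, depending only on $M$, $o$ and $e$, and then take $\epsilon_0$ small. The symbol $o(1)$ denotes a quantity tending to zero with $\epsilon_0$. All estimates are uniform in the pair (4), in the matching and in $t$.

A path of energy $E$ issued from a curve of length $L$ stays within distance $\sqrt E+(\sqrt L+\sqrt E)^2$ of the origin of that curve. All paths that matter below have energy $O(\delta^2)$, so they stay near $o$. We may therefore assume that $M=\mathbb R^n$, with the metric and the orthonormal frame $e$ constant outside a compact set.

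A curve is then determined by its origin and by $\mathbf q=e(c)^{-1}q\in L^2$. Linear interpolation shows that $d$ is locally bounded by a multiple of the norm distance in these coordinates. Hence $d(b_0\circ\varphi_0,b_1\circ\varphi_1)$ is continuous in the matching, for any curves $b_0,b_1$.

By density, $d$ is invariant under the diagonal action of $\bar\Gamma$. Every matching factors through $(\varphi_0+\varphi_1)/2$, so it suffices to consider *normalized* matchings:
$$\varphi_0(t)+\varphi_1(t)=2t,\qquad\omega_i:=\sqrt{\dot\varphi_i},\qquad\omega_0^2+\omega_1^2=2 .$$
The angle from $\bar v_0(\varphi_0(t))$ to $\bar v_1(\varphi_1(t))$ is then
$$\vartheta(t)=\tfrac{3\pi}4-\tfrac\pi2t ,$$
whatever the matching. It is obtuse for $t<\frac12$ and acute for $t>\frac12$.

### 3.2 Minimizing paths

Fix a normalized matching. We regard a path from $c_0\circ\varphi_0$ to $c_1\circ\varphi_1$ as a curve $t\mapsto\gamma_t=c(\cdot,t)$ in $H$.

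For $\gamma\in H$, let $U(\gamma)$ be the parallel frame along $\gamma$ starting from $e(\gamma(0))$. Put $\Pi(\gamma)=U(\gamma)(1)^{-1}e(\gamma(1))\in O(n)$, so that $\Pi(\bar\gamma)=\mathrm{Id}$. Write $U_t=U(\gamma_t)$ and $q=U_tp$. Then
$$\dot\gamma_t=U_tN(p),\qquad p=\sqrt\epsilon\,\big((1-s)\omega_0a_0+s\,\omega_1a_1\big)+z,\tag{5}$$
where $z\in L^2H_0$, $a_0=v_0(\varphi_0)$ and $a_1=\Pi(\gamma_t)v_1(\varphi_1)$. The energy is
$$E=\int_0^1|\partial_s\gamma_0|^2ds+\iint|z_s|^2\,ds\,dt+\epsilon\int_0^1|\omega_0a_0-\omega_1a_1|^2dt .\tag{6}$$

**Lemma 1 (Minimizing path).** *There is a unique path of least energy, and*
$$d(c_0\circ\varphi_0,c_1\circ\varphi_1)^2=\operatorname{dist}(c_0(0),c_1(0))^2+2\epsilon\Big(1-\int_0^1\omega_0\omega_1\cos\vartheta\,dt+o(1)\Big).\tag{7}$$
*It satisfies $\|p\|^2_{L^2H}\le C\epsilon$ and $\|\gamma_t-\bar\gamma\|_H=o(1)$. A path whose energy exceeds the minimum by a small amount $\varsigma$ is within $C\sqrt\varsigma$ of the minimizer, in the sense of $(\gamma,p)\in C^0H\times L^2H$.*

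The proof is given in Appendix A. From now on $c$ denotes this path.

### 3.3 The geodesic equation

Variations are conveniently made in the frame $e$, where $\dot\gamma=e(\gamma)N(\mathbf q)$. The solution $\gamma\in C^0H$ depends smoothly on $N(\mathbf q)\in L^1H$, and $E$ is a smooth function of $(\gamma,\mathbf q)$.

The map $N:L^2H\to L^1H$ is locally Lipschitz. It has directional derivatives $DN$ by dominated convergence, since $\mathbf q_s=0$ almost everywhere on $\{\mathbf q=0\}$. We may therefore differentiate along any differentiable family $h\mapsto\mathbf q^h$, keeping $\gamma_0$ fixed.

Put $w=\partial_hc$ and $\eta=\nabla_hq$, so that $\nabla_tw=DN(q)\eta$. Following [9], define $r$ by
$$\nabla_tr=-\mathcal R(q,\nabla_sq)c_s,\qquad r(\cdot,1)=0 .$$
Then $\langle\mathcal R(w,c_s)q,\nabla_sq\rangle=\langle\nabla_tr,w\rangle$, and integration by parts in $t$ gives
$$\partial_hE=2\iint\big(\langle\nabla_sq,\nabla_s\eta\rangle-\langle r,\nabla_tw\rangle\big)\,ds\,dt .\tag{8}$$
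Any $\eta\in L^2H_0$ can be realized with the boundary curves fixed, by first solving the linear equation for $w$. We recover the equation of [9],
$$\nabla_s^2q+DN(q)r=0\quad\text{for almost every }t .\tag{9}$$

Put $\rho_t=U_t^{-1}r(\cdot,t)$. Lemma 1 and the Cauchy–Schwarz inequality give $\|\rho_t\|_{L^1}\le C\epsilon$. For any $\rho$ with this bound, the problem
$$\zeta''+DN(\zeta)\rho=0,\qquad\zeta(0)=\beta_0,\quad\zeta(1)=\beta_1$$
has a unique solution, by the contraction principle in $C^1$. Write it as
$$P(\beta,\rho)=(1-s)\beta_0+s\beta_1+Z(\beta,\rho).$$
It is positively homogeneous in $\beta=(\beta_0,\beta_1)$, and
$$\|Z(\beta,\rho)-Z(\tilde\beta,\tilde\rho)\|_{C^1}\le C\epsilon|\beta-\tilde\beta|+C|\tilde\beta|\,\|\rho-\tilde\rho\|_{L^1}.\tag{10}$$
It minimizes the strictly convex functional $\int_0^1(|\zeta'|^2-2\langle\rho,N(\zeta)\rangle)\,ds$ with these boundary values. Integrating by parts, the minimum is
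$$W(\beta_0,\beta_1)=\big[\langle\zeta',\zeta\rangle\big]_{s=0}^{s=1}.\tag{11}$$

By (9), $p=\sqrt\epsilon\,P((\omega_0a_0,\omega_1a_1),\rho_t)$. In particular $\|p\|_{C^1}\le C\sqrt\epsilon$ for almost every $t$, and $t\mapsto\gamma_t$ is $C\epsilon$-Lipschitz in $H$.

Define $T_t(X\wedge Y)=U_t^{-1}\mathcal R(U_tX,U_tY)\partial_s\gamma_t$, a smooth function of $\gamma_t$ with values in $L^2$. Let $\bar T$ be its value at $\bar\gamma$. Then, in $W^{1,\infty}$ with respect to $t$,
$$T_t=\bar T+o(1),\qquad a_i=\bar v_i(\varphi_i)+o(1).\tag{12}$$
Since $p\wedge p_s=\epsilon\,\omega_0\omega_1\,a_0\wedge a_1+O(\epsilon^2)$ and $\nabla_tU_t=O(\epsilon)$, we also have, in $L^1$ with respect to $s$,
$$\dot\rho_t=-\epsilon\,\omega_0\omega_1T_t(a_0\wedge a_1)+O(\epsilon^2),\qquad\rho_1=0 .\tag{13}$$

### 3.4 A necessary condition for optimality

For an $H^1$ vector field $\xi$ along $\gamma_t$, put
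$$\mathcal H_t(\xi)=\int_0^1\big(|\nabla_s\xi|^2-2\langle r,N(\xi)\rangle\big)\,ds .$$

**Proposition 1 (Maximum principle).** *Suppose that the matching is optimal. There are Lipschitz functions $\mu_0,\mu_1$ with*
$$\dot\mu_i=-2(-1)^i\omega_i\big\langle\nabla_sq(i,t),\nabla Q_i(\varphi_i)\big\rangle\tag{14}$$
*and the following property. For all $t$, all $\alpha_0,\alpha_1\ge0$ and all $\xi$ with $\xi(i)=\alpha_iQ_i(\varphi_i(t))$,*
$$\mathcal H_t(\xi)\ge\alpha_0^2\mu_0(t)+\alpha_1^2\mu_1(t).\tag{15}$$
*For almost every $t$, equality holds for $\xi=q(\cdot,t)$ and $\alpha_i=\omega_i(t)$.*

*Proof.* Fix $t_0$ and $\xi$. Insert at time $t_0$ an interval $J$ of length one on which $q=0$. This changes nothing, as the energy is invariant under rescaling of $t$. Let $\chi$ be $0$ before $J$, affine on $J$ and $1$ after $J$. For $h\ge0$ consider the matching
$$\varphi_i^h=\frac{\varphi_i+h\alpha_i^2\chi}{1+h\alpha_i^2}.$$
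Define $\mathbf q^h$ as $\mathbf q$ outside $J$ and as $\sqrt h\,e^{-1}\xi$ on $J$, plus the correction affine in $s$ that gives it the boundary values $(\epsilon\dot\varphi_i^h)^{1/2}v_i(\varphi_i^h)$. On $J$ this correction is $O(h^{3/2})$. The resulting path joins $c_0\circ\varphi_0^h$ to $c_1\circ\varphi_1^h$.

Outside $J$ the family $\mathbf q^h$ is differentiable, with
$$2\eta(i,t)=\alpha_i^2\big(2(\chi-\varphi_i)\omega_i\nabla Q_i(\varphi_i)-q(i,t)\big).$$
On $J$ we have $N(\mathbf q^h)=hN(e^{-1}\xi)+o(h)$, so $\nabla_tw=N(\xi)$. The energy spent on $J$ is $h\int|\nabla_s\xi|^2+o(h)$. Adding this term to (8) and using (9) gives
$$0\le\partial_hE|_{h=0}=\mathcal H_{t_0}(\xi)-\alpha_0^2\mu_0(t_0)-\alpha_1^2\mu_1(t_0),$$
where
$$\mu_i(t_0)=(-1)^i\int_0^1\big\langle\nabla_sq(i,t),\,2(\mathbf 1_{t>t_0}-\varphi_i)\omega_i\nabla Q_i(\varphi_i)-q(i,t)\big\rangle\,dt .$$
This proves (14) and (15).

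Finally, $\int_0^1(\mathbf 1_{t>t_0}-\varphi_i(t))\dot\varphi_i(t_0)\,dt_0=0$ for every $t$. By Fubini's theorem and (11),
$$\int_0^1(\omega_0^2\mu_0+\omega_1^2\mu_1)\,dt=\int_0^1\big[\langle\nabla_sq,q\rangle\big]_{s=0}^{s=1}dt=\int_0^1\mathcal H_t(q)\,dt .$$
Together with (15), this gives equality almost everywhere. ∎

## 4 Proof of Theorem 1

Suppose first that $M$ is flat. Paths lift to the universal cover $\mathbb R^n$. There the squared distance is $|c_0(0)-c_1(0)|^2+\|q_0-q_1\|_{L^2}^2$, and it is realized by linear interpolation.

So $\bar d(c_0,c_1)$ is the infimum of $\bar d(\tilde c_0,g\tilde c_1)$ over deck transformations $g$, where $\tilde c_i$ are lifts. Only finitely many $g$ can compete, because of the distance between the origins. For the best $g$, the theorem of [5] gives an optimal matching, and linear interpolation projects to a minimizing geodesic.

It remains to show that a pair (4) has no optimal matching and no midpoint. In Steps 1 to 4 we assume that a normalized optimal matching exists, and derive a contradiction. The idea is that, while the tangents form an obtuse angle, the two curves must be traversed one at a time, but curvature forces them to be traversed at comparable rates.

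**Step 1. The matching is almost diagonal for $t\ge\frac12$.** We have $0\le\omega_0\omega_1\le1$. Compare with a matching that traverses the first half of $c_0$, then the first half of $c_1$, and then follows the diagonal. By (7),
$$\int_0^{1/2}|\cos\vartheta|\,\omega_0\omega_1\,dt+\int_{1/2}^1\cos\vartheta\,(1-\omega_0\omega_1)\,dt=o(1).$$
Hence $\omega_0\omega_1=\mathbf 1_{[1/2,1]}+o(1)$ in $L^1$. Since $\varphi_i(1)=1$ and $\dot\varphi_i\le2$, it follows that $\varphi_i(\frac12)=\frac12+o(1)$ and
$$\varphi_0(\tfrac38)\ge\tfrac15,\qquad\varphi_1(\tfrac38)\ge\tfrac15 .\tag{16}$$
By (12) and (13), on the interval $I=[0,\frac38]$,
$$\rho_t/\epsilon=\kappa\,\bar T(e_1\wedge e_2)+o(1),\qquad\kappa=\int_{1/2}^1\sin\vartheta\,dt>0 .\tag{17}$$

**Step 2. On $I$, only one curve advances at a time.** Let
$$\zeta_0=P((a_0,0),\rho_t),\qquad\zeta_1=P((0,a_1),\rho_t),\qquad\xi_i=\sqrt\epsilon\,U_t\zeta_i .$$
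Put $\sigma_i=\mathcal H_t(\xi_i)-\mu_i$. These functions are Lipschitz, and nonnegative by (15). Formulas (10) and (11) give
$$W(\beta_0,\beta_1)-W(\beta_0,0)-W(0,\beta_1)=-2\langle\beta_0,\beta_1\rangle+O(\epsilon|\beta_0||\beta_1|).$$
The equality case of Proposition 1 therefore reads
$$\omega_0^2\sigma_0+\omega_1^2\sigma_1+\epsilon\,\omega_0\omega_1\big(-2\langle a_0,a_1\rangle+O(\epsilon)\big)=0 .$$
On $I$ we have $\langle a_0,a_1\rangle\le\cos\frac{9\pi}{16}+o(1)<0$. All three terms are nonnegative, so almost everywhere on $I$
$$\dot\varphi_0\dot\varphi_1=0,\qquad\sigma_0\dot\varphi_0=\sigma_1\dot\varphi_1=0,\qquad q=\omega_0\xi_0+\omega_1\xi_1 .\tag{18}$$
In particular (13) gives $\dot\rho_t=O(\epsilon^2)$ on $I$. Thus (17) holds in $W^{1,\infty}(I)$.

**Step 3. The switching function.** For fields along $\gamma_t$, define the antisymmetric expression
$$\{\xi,\tilde\xi\}=2\int_0^1\Big(\langle\mathcal R(\xi,\nabla_s\xi)c_s,N(\tilde\xi)\rangle-\langle\mathcal R(\tilde\xi,\nabla_s\tilde\xi)c_s,N(\xi)\rangle\Big)ds .$$
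The fields $\xi_i$ are Lipschitz in $t$ and solve $\nabla_s^2\xi_i+DN(\xi_i)r=0$. Using $c_t=N(q)$ and the equation for $r$, we get
$$\frac d{dt}\mathcal H_t(\xi_i)=2\big[\langle\nabla_s\xi_i,\nabla_t\xi_i\rangle\big]_{s=0}^{s=1}+\{q,\xi_i\}.$$
By (14) and (18), the boundary term equals $\dot\mu_i$ on $I$. With $f=\{\xi_1,\xi_0\}$, we obtain $\dot\sigma_0=\dot\varphi_1f$ and $\dot\sigma_1=-\dot\varphi_0f$. So $\sigma=\sigma_0-\sigma_1$ satisfies
$$\dot\sigma=2f\quad\text{on }I .\tag{19}$$

To compute $f$, put $X_i=N(\zeta_i)$. We have $(\zeta_i\wedge\zeta_i')'=-X_i\wedge\rho_t$ and $\zeta_0(1)=\zeta_1(0)=0$. Hence $f=\epsilon^3\Phi(T_t,\rho_t/\epsilon,X_0,X_1)$, where
$$\Phi(T,\rho,X_0,X_1)=-2\int_0^1\Big(\Big\langle T(s)\!\int_0^s\!X_1\wedge\rho,\;X_0(s)\Big\rangle+\Big\langle T(s)\!\int_s^1\!X_0\wedge\rho,\;X_1(s)\Big\rangle\Big)ds .$$
This is a bounded multilinear form on $L^2\times L^1\times L^\infty\times L^\infty$.

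By (10), (12) and the Lipschitz continuity of $DN$,
$$X_0=(1-s)^2\bar v_0(\varphi_0)+o(1),\qquad X_1=s^2\bar v_1(\varphi_1)+o(1)$$
in $W^{1,\infty}(I,L^\infty)$. Consequently
$$f/\epsilon^3=F(\varphi_0,\varphi_1)+o(1)\quad\text{in }W^{1,\infty}(I),\tag{20}$$
where
$$F(x,y)=\Phi\big(\bar T,\;\kappa\bar T(e_1\wedge e_2),\;(1-s)^2\bar v_0(x),\;s^2\bar v_1(y)\big).$$

The function $F$ depends only on $M$, $o$, $e$ and $\delta$. As $\delta\to0$, the map $\bar T/\delta$ converges uniformly to $\mathcal R_o(\cdot)e_1$. Also $\int_0^1\frac{s^3}3(1-s)^2ds=\frac1{180}$. By the pair symmetry of $\mathcal R$, the function $F/\delta^2$ converges in $C^1([0,1]^2)$ to
$$-\frac\kappa{90}\big\langle\mathcal R(e_1,\bar v_0)\bar v_1+\mathcal R(e_1,\bar v_1)\bar v_0,\;Ae_1\big\rangle=\frac\kappa{90}|Ae_1|^2\sin\Big(\frac\pi4(y-x)\Big),$$
where the equality uses (3). We take $\delta$ so small that, on $[0,1]^2$,
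$$F_x<0<F_y,\qquad F(x,0)<0<F(0,x)\quad\text{for }x\ge\tfrac15 .\tag{21}$$

**Step 4. There is no optimal matching.** By (18)–(21), $\sigma\in W^{2,\infty}(I)$. Almost everywhere, either $\dot\varphi_0=2$ and $\ddot\sigma<0$, or $\dot\varphi_1=2$ and $\ddot\sigma>0$. Since $\ddot\sigma=0$ almost everywhere on $\{\sigma=0\}$, this set has measure zero.

Where $\sigma>0$ we have $\sigma_0>0$, so $\dot\varphi_0=0$ and $\ddot\sigma>0$. Where $\sigma<0$ we have $\dot\varphi_1=0$ and $\ddot\sigma<0$. Thus $|\sigma|$ is convex on each component of $\{\sigma\ne0\}$, and cannot vanish at both ends of such a component. So $\sigma$ has at most one zero. By (16) it takes both signs, and therefore changes sign at a single time $t_*$.

Suppose that $\sigma$ passes from negative to positive. Then $\varphi_1(t_*)=0$ and $\varphi_0(t_*)=\varphi_0(\frac38)\ge\frac15$. By (19)–(21), $\dot\sigma(t_*)<0$, which is impossible. In the other case $\varphi_0(t_*)=0$ and $\varphi_1(t_*)\ge\frac15$, so $\dot\sigma(t_*)>0$, which is again impossible.

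**Step 5. There is no midpoint.** Let $m$ be a midpoint and put $D=\bar d(c_0,c_1)$. By density and invariance, there are $\varphi_i^j\in\mathrm{Diff}^+$ with $d(c_i\circ\varphi_i^j,m)\to D/2$ as $j\to\infty$.

Concatenate almost minimizing paths and normalize the matchings. We obtain paths of energy tending to $D^2$ that pass at $s=\frac12$ through reparameterizations $m\circ\tau^j$, with $\tau^j\in\mathrm{Diff}^+$. Let $c^j$ be the minimizing paths for the same matchings, and let $b^j=c^j(\frac12,\cdot)$. By Lemma 1, $b^j-m\circ\tau^j\to0$ uniformly, and the length of $b^j$ tends to that of $m$.

The $b^j$ are uniformly Lipschitz, so along a subsequence they converge uniformly to a curve $b$. Every polygon inscribed in $m$ is then inscribed in $b$. Together with lower semicontinuity of length, this gives
$$\operatorname{length}(b)=\operatorname{length}(m)=\lim_j\operatorname{length}(b^j).\tag{22}$$

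In the frame $e$, the SRV of $b^j$ is $\Theta^j_t(\omega^j(t))$, where $\omega^j=(\omega_0^j,\omega_1^j)$ and
$$\Theta_t^j(\omega)=\sqrt\epsilon\;e(b^j(t))^{-1}U_t^j(\tfrac12)\,P\big((\omega_0a_0^j,\omega_1a_1^j),\rho_t^j\big)(\tfrac12).$$
By (10), (12) and (13), these maps are uniformly Lipschitz in $(t,\omega)$ on bounded sets. They are positively homogeneous in $\omega$. Since $\vartheta\in[\frac\pi4,\frac{3\pi}4]$, they also satisfy $|\Theta^j_t(\omega)-\Theta^j_t(\tilde\omega)|\ge C^{-1}\sqrt\epsilon\,|\omega-\tilde\omega|$.

Along a subsequence they converge to a map $\Theta$ with the same properties, and $\omega^j$ generates a Young measure $(\nu_t)$ on the circle $|\omega|^2=2$. Then $e(b)^{-1}b'=\int N(\Theta_t)\,d\nu_t$, and (22) becomes
$$\int_0^1\Big|\int N(\Theta_t)\,d\nu_t\Big|\,dt=\int_0^1\!\!\int|N(\Theta_t)|\,d\nu_t\,dt .$$
For almost every $t$, the map $\Theta_t$ therefore sends the support of $\nu_t$ into a single ray. By injectivity and homogeneity, $\nu_t$ is a Dirac mass. So $\omega^j$ converges in $L^2$, and the matchings converge in $\bar\Gamma^2$. By continuity the limit is optimal, contradicting Step 4. ∎

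## 5 Proof of Theorem 2

Write $\mathfrak p=\mathfrak z\oplus\mathfrak p'$, where $\mathfrak z$ is central and corresponds to the Euclidean factor. The algebra $\mathfrak g'=\mathfrak k\oplus\mathfrak p'$ is semisimple, with $[\mathfrak p',\mathfrak p']=\mathfrak k$ and $[\mathfrak k,\mathfrak p']=\mathfrak p'$. Put $\mathfrak g_j=\mathfrak k$ for even $j$ and $\mathfrak g_j=\mathfrak p'$ for odd $j$. We first prove part 2, for a fixed metric (2).

**Step 1. Null vector fields.** Consider the Banach manifold $\mathcal B=\mathsf G\times C^m([0,1],\mathfrak p\setminus\{0\})$. For $(g,u)\in\mathcal B$ and $\zeta\in\mathbb R$, let $\Psi_\zeta(t)\in\mathsf G$ solve
$$\dot\Psi_\zeta=\zeta\Psi_\zeta u,\qquad\Psi_\zeta(0)=1 .$$
Then $c=g\Psi_1\mathsf K$ is an immersion, and $g\Psi_1$ defines a parallel frame along $c$ in which $c'$ is represented by $u$. Every smooth immersion arises in this way.

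The metric pulls back to a continuous quadratic form on $\mathcal B$. Let $D$ be its pseudo-distance. It is locally bounded by a multiple of the norm distance in a chart. Paths between smooth points of $\mathcal B$ can be approximated by smooth paths, so it suffices to prove that $D$ vanishes.

We use the following principle. Let $y(s)$ be a $C^1$ path in $\mathcal B$. Suppose that for each $s$ and each $\varepsilon>0$ there are points $y_h$ with
$$D(y(s),y_h)=0,\qquad\limsup_{h\downarrow0}\|y_h-y(s+h)\|/h\le\varepsilon .\tag{23}$$
Then the continuous function $s\mapsto D(y(0),y(s))$ has zero right derivative everywhere, so it vanishes.

Call a smooth vector field on $\mathcal B$ *null* if $D$ vanishes along its integral curves. Applying (23) with compositions and commutators of flows shows that the null fields form a Lie algebra $\mathcal N$.

**Step 2. The algebra generated by parallel translations.** For $\xi\in\mathfrak g'$, expand
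$$Y^\xi(\zeta):=\operatorname{Ad}(\Psi_\zeta^{-1})\xi=\sum_{j\ge0}\zeta^jY_j^\xi .$$
Thus $Y_0^\xi=\xi$, and for $j\ge1$ we have $\dot Y_j^\xi=[Y_{j-1}^\xi,u]$ and $Y_j^\xi(0)=0$. If $\xi\in\mathfrak g_j$, then $Y_j^\xi$ takes values in $\mathfrak k$, and
$$V_{\xi,j}(g,u)=\big(g\xi,\,[u,Y_j^\xi]\big)$$
is a smooth vector field on $\mathcal B$.

Let $\partial$ denote differentiation along $V_{\eta,i}$. The function $\Omega=\Psi_\zeta^{-1}\partial\Psi_\zeta$ solves $\dot\Omega=\zeta[\Omega,u]+\zeta[u,Y_i^\eta]$ with $\Omega(0)=0$. Hence
$$\Omega=-\sum_{l\ge1}\zeta^lY_{i+l}^\eta .$$
This has two consequences. First,
$$(g\Psi_1)^{-1}\partial(g\Psi_1)=Y_0^\eta+\dots+Y_i^\eta .$$
For $i=0$ the curve does not move. For $i=1$ the $\mathfrak p$-component is the constant $\eta$, so the curve moves along a parallel vector field, which has norm zero for (2). Thus $V_{\eta,0}$ and $V_{\eta,1}$ are null. So are the translations $(g\xi,0)$ with $\xi\in\mathfrak z$.

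Second, $\partial Y^\xi(\zeta)=[Y^\xi(\zeta),\Omega]$, that is,
$$\partial Y_j^\xi=\sum_{l=1}^j[Y_{i+l}^\eta,Y_{j-l}^\xi].$$
By the Jacobi identity, the second component of $[V_{\eta,i},V_{\xi,j}]$ is
$$\Big[u,\ \sum_{l=-i}^{j}[Y_{i+l}^\eta,Y_{j-l}^\xi]\Big]=\big[u,Y_{i+j}^{[\eta,\xi]}\big].$$
Therefore $[V_{\eta,i},V_{\xi,j}]=V_{[\eta,\xi],i+j}$. By induction, all the fields $V_{\xi,j}$ are null.

**Step 3. Density.** The key fact is the following.

**Lemma 2 (Density).** *Let $u$ be smooth with regular values. The closed span in $C^m$ of the functions $[u,Y_j^\xi]$, for $j\ge0$ and $\xi\in\mathfrak g_j$, contains $[u,Y]$ for every smooth $Y:[0,1]\to\mathfrak k$.*

The proof is given in Appendix B.

The series $Y^\xi(\zeta)$ is entire with values in $C^m$, so $Y_j^\xi\to0$ as $j\to\infty$. The closure of $\{V(g,u):V\in\mathcal N\}$ therefore contains $(g\xi,0)$ for all $\xi\in\mathfrak g$. By Lemma 2 it contains all vectors $(g\xi,[u,Y])$ with $Y$ smooth.

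A smooth regular $u$ can be written $u(t)=\operatorname{Ad}(k(t))a(t)$, with $k$ smooth in $\mathsf K$ and $a=\varpi(u)$ smooth in the open chamber. The groups $\mathsf G$ and $C^\infty([0,1],\mathsf K)$ are path connected. So $(g,u)$ is joined to $(1,a)$ by a smooth path whose velocities all have the form $(g\xi,[u,Y])$. The flows of null fields then provide the points in (23), and
$$D\big((g,u),(1,\varpi(u))\big)=0 .\tag{24}$$
This proves part 2.

**Step 4. The distance formula.** For any path, the properties of $\varpi$ give
$$|\varpi(q_0(t))-\varpi(q_1(t))|\le\int_0^1|\nabla_sq(s,t)|\,ds .$$
Squaring and integrating in $t$ gives the lower bound in part 1.

For the upper bound, note that the non-regular vectors form a semialgebraic set of codimension at least two in $\mathfrak p$. After an arbitrarily small smooth perturbation, both curves have regular velocities. By (24) we may replace them by the curves $(1,\varpi(u_i))$, which lie in the totally geodesic flat $\exp(\mathfrak a)\mathsf K$.

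Interpolate their SRVs linearly. The open chamber is convex and does not contain $0$, so this is a smooth path of immersions. Its length is $\|\varpi(q_0)-\varpi(q_1)\|_{L^2}$.

Finally, $E_\lambda$ decreases to $E_0$ on each path as $\lambda\to0$, so $d_\lambda$ decreases to $d_0$. ∎

**Remark (Nonzero curvature alone does not suffice).** Consider the cigar $dr^2+\tanh^2r\,d\theta^2$, whose wave maps are Darboux integrable [1]. Its curvature $K$ is positive, and $\phi=2\log\cosh r$ satisfies $\operatorname{Hess}\phi=K\langle\cdot,\cdot\rangle$ and $|d\phi|\le2$. For an immersion with unit tangent $v$ and geodesic curvature $\kappa_g$, put
$$\Xi(t)=\int_0^t\big(\kappa_g-d\phi(Jv)\big)\,d\ell ,$$
where $J$ is rotation by $\pi/2$. Along a smooth path of immersions, with $\psi=\langle\nabla_sv,Jv\rangle$, the curvature terms cancel:
$$\partial_s\Xi(t)=\psi(t)-\psi(0)-\int_0^td\phi(J\nabla_tc_s)\,d\tau .$$
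So $|q|e^{i\Xi}$ moves in $L^2$, modulo constant phases, at speed at most $(1+4L)\|\nabla_sq\|_{L^2}$, where $L$ is the length of the curve. Two curves with the same speed but different $\Xi$ are thus at positive $G^0$-distance among immersions.

## Appendix A. Proof of Lemma 1

We take $y=(\gamma_0,z)$ as the unknown, with $\gamma_0(i)=c_i(0)$. Let $\mathcal C$ be the closed convex set where $\|\partial_s\gamma_0\|_{L^2}\le\eta_0$ and $\|z\|_{L^2H}\le1$, in the coordinates of $\mathbb R^n$. For small $\eta_0$, the first term of (6) is uniformly convex on $\mathcal C$. For small $\delta$, all paths of energy at most $4\delta^2$ belong to $\mathcal C$.

The maps $U$ and $\Pi$ are smooth on $H$, with derivatives bounded on bounded sets. Moreover $\|U(\gamma)\|_H\le C(1+\|\gamma\|_H)$ and
$$\|N(p)-N(\tilde p)\|_H\le C(\|p\|_H+\|\tilde p\|_H)\|p-\tilde p\|_H .$$
By Gronwall's inequality, (5) has a unique solution for each $y\in\mathcal C$, and $y\mapsto(\gamma,p)\in C^0H\times L^2H$ is bounded and Lipschitz. By uniqueness for ordinary differential equations, the boundary curves of this solution are $c_i\circ\varphi_i$.

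The map $N$ does not have bounded second differences in $H$, so we estimate second differences in the supremum norm. In a direction $w$, the covariant variation of $U(\gamma)$ is the transport of $\nabla_we$ from $\gamma(0)$, plus the integral of $\mathcal R(\partial_s\gamma,w)U$ along $\gamma$. Hence, on bounded subsets of $H$,
$$\|DU(\gamma)w\|_\infty+|D\Pi(\gamma)w|\le C\|w\|_\infty .\tag{25}$$

Let $y^\pm\in\mathcal C$ have midpoint $y^0$, and put $\varrho=\|y^+-y^0\|$. For any quantity $X$ depending on $y$, write $\Delta X=X^++X^--2X^0$. Taylor's formula and (25) give
$$\|\Delta U_t\|_\infty+|\Delta\Pi(\gamma_t)|\le C\big(\|\Delta\gamma_t\|_\infty+\varrho^2\big).$$
Since $\Delta z=0$, we have $|\Delta p|\le C|\Delta\Pi(\gamma_t)|$. Since $DN$ is Lipschitz,
$$|\Delta N(p)|\le C\Big(|p^0||\Delta p|+\sum_\pm|p^\pm-p^0|^2\Big).$$
Now apply the identity
$$\Delta(XY)=X^0\Delta Y+(\Delta X)Y^0+\sum_\pm(X^\pm-X^0)(Y^\pm-Y^0)$$
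to (5). It yields
$$\|\Delta\dot\gamma_t\|_\infty\le k_1(t)\|\Delta\gamma_t\|_\infty+k_2(t),\qquad\int_0^1k_1\le C,\quad\int_0^1k_2\le C\varrho^2 .$$
As $\Delta\gamma_0=0$, Gronwall's inequality gives $\|\Delta\gamma_t\|_\infty\le C\varrho^2$, and so $|\Delta\Pi(\gamma_t)|\le C\varrho^2$.

The last term of (6) depends on $y$ only through $-2\epsilon\int\omega_0\omega_1\langle a_0,\Pi(\gamma_t)v_1(\varphi_1)\rangle\,dt$. Its second difference is therefore $O(\epsilon\varrho^2)$. The other two terms are uniformly convex, so $\Delta E\ge C^{-1}\varrho^2$ for small $\epsilon$. Minimizing sequences are thus Cauchy, which proves existence, uniqueness and the stability statement.

Taking $z=0$ and a geodesic for $\gamma_0$ gives $\min E\le\operatorname{dist}(c_0(0),c_1(0))^2+C\epsilon$. By (6) and uniform convexity, the minimizer satisfies $\|p\|_{L^2H}^2\le C\epsilon$ and $\|\gamma_0-\bar\gamma\|_H=o(1)$. Then (5) gives $\|\gamma_t-\bar\gamma\|_H=o(1)$ for all $t$.

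For both the minimizer and the competitor we thus have $a_i=\bar v_i(\varphi_i)+o(1)$. Inserting this in (6) gives the two inequalities in (7). ∎

## Appendix B. Proof of Lemma 2

Extend $u$ smoothly, with regular values, to an open interval containing $[0,1]$. Let $\Lambda$ be a continuous linear form on $C^m([0,1],\mathfrak p')$ that vanishes on all the given functions $[u,Y_j^\xi]$. Using the Killing form $B$ of $\mathfrak g'$, we regard $\Lambda$ as a $\mathfrak p'$-valued distribution $Z_{-1}$ supported in $[0,1]$. By the Hahn–Banach theorem and the invariance of $B$, it suffices to prove that $[Z_{-1},u]=0$.

For $j\ge0$, define distributions $Z_j$ by
$$\dot Z_j=[Z_{j-1},u],\qquad Z_j=0\text{ for }t<0 .$$
For every $\xi\in\mathfrak g'$, a telescoping sum gives
$$\frac d{dt}\sum_{i=0}^jB(Z_i,Y_{j-i}^\xi)=B\big(Z_{-1},[u,Y_j^\xi]\big).$$
The right side has integral zero. This holds by assumption if $\xi\in\mathfrak g_j$, and because $B(\mathfrak p',\mathfrak k)=0$ if $\xi\in\mathfrak g_{j+1}$. By induction on $j$, every $Z_j$ vanishes for $t>1$.

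Each step of the recursion gains one derivative, so $Z_{j_0}$ is continuous for some $j_0$. Put $f=[Z_{j_0},u]$. The series $Z=\sum_{j\ge0}\zeta^jZ_{j_0+1+j}$ is entire in $\zeta\in\mathbb C$ and satisfies
$$\dot Z=\zeta[Z,u]+f,\qquad Z(0)=Z(1)=0 .$$
We claim that its norm in $L^2([0,1])$ is bounded independently of $\zeta$.

The equation decouples between the ideals of compact and of noncompact type. For the usual inner products, $\operatorname{ad}u$ is skew-symmetric on the first and symmetric on the second. Multiplying $\zeta$ by $\sqrt{-1}$ if necessary, it suffices to consider
$$\dot Z=-\zeta SZ+f,$$
where $S(t)$ is Hermitian and smooth in $t$. It has constant rank because $u$ is regular. Hence the orthogonal projection $\pi_0(t)$ onto its kernel and its sign $\Sigma(t)$ are smooth, and its nonzero eigenvalues are bounded away from zero.

When $\operatorname{Re}\zeta$ stays bounded, Gronwall's inequality bounds $Z$ uniformly in $\operatorname{Im}\zeta$. For large $|\operatorname{Re}\zeta|$, integrate the derivative of $\langle\Sigma Z,Z\rangle$ over $[0,1]$. Both boundary terms vanish, so
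$$|\operatorname{Re}\zeta|\,\|(1-\pi_0)Z\|_{L^2}^2\le C\big(\|Z\|_{L^2}^2+\|f\|_{L^2}^2\big).$$
On the other hand, $\frac d{dt}(\pi_0Z)=\dot\pi_0Z+\pi_0f$, and Gronwall's inequality gives
$$\|\pi_0Z\|_{L^2}\le C\big(\|(1-\pi_0)Z\|_{L^2}+\|f\|_{L^2}\big).$$
For large $|\operatorname{Re}\zeta|$ these two estimates imply $\|Z\|_{L^2}\le C\|f\|_{L^2}$. This proves the claim.

By Liouville's theorem, $Z$ does not depend on $\zeta$, so $Z_{j_0+2}=0$. Suppose now that $Z_{j+1}=0$ for some $j\ge0$. Then $[Z_j,u]=0$, that is, $Z_j=\pi_0Z_j$. The projection $\pi_0$ annihilates $\dot Z_j=[Z_{j-1},u]$, so $\dot Z_j=\dot\pi_0Z_j$. This is a linear equation with smooth coefficients, and $Z_j$ vanishes for $t<0$. Hence $Z_j=0$.

Descending induction gives $Z_0=0$, and therefore $[Z_{-1},u]=0$. ∎
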